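# One-dimensional diffusion in a random force field with absorbers at arbitrary concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study diffusion in a white-noise force field of variance $g$ and mean $\mu g$, among absorbers of arbitrary concentration $\rho$. The average return probability is known to decay as $t^{-\nu}$, with $\nu=\sqrt{\mu^2+2\rho/g}$. We prove this law with its exact amplitude, which has a closed form for perfect absorbers and for exponentially distributed absorption rates. For perfect absorbers without drift we obtain the full crossover to the Lifshits tail. It takes place at the energy $2g\rho$, and not at $\rho\sim g$. For all parameters we also find the asymptotic distribution and moments of the return probability, the exact asymptotics of the survival probability, and the spatial distribution of the survivors.

## Introduction

Diffusion in a quenched random force field has been a basic model of activated dynamics since the work of Sinai [1] (see [2] for a review). Deep potential wells hold the particle for very long times. When the medium contains absorbers, these wells also shelter it. The late-time behaviour is then a compromise between the depth of a well and the probability that it is free of absorbers.

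This letter treats the problem at any concentration. We use the Fokker-Planck equation (FPE) of Texier and Hagendorf [3], allowing for a drift:

$$\partial_tP=\big[\partial_x^2-2\partial_x\phi(x)-A(x)\big]P,\qquad A(x)=\sum_n\alpha_n\delta(x-x_n).\tag{1}$$

The force $\phi$ is a Gaussian white noise with mean $\mu g$ and covariance $g\,\delta(x-x')$. The $x_n$ form an independent Poisson process of density $\rho>0$. The rates $\alpha_n\in(0,\infty]$ are i.i.d., and $\alpha=\infty$ describes a perfect absorber. We assume only

$$\langle\ln(1+g/\alpha)\rangle<\infty,\tag{2}$$

where $\langle\cdots\rangle$ is the disorder average.

We write $P_t=P(0,t|0,0)$ for the return probability and $S(t)=\int dx\,\langle P(x,t|0,0)\rangle$ for the survival probability. The integrated density of states (IDoS) $N(E)$ of $H=-\partial_x^2+\phi^2+\phi'+A$ satisfies $\langle P_t\rangle=\int e^{-Et}dN(E)$. We set

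$$\nu=\sqrt{\mu^2+2\rho/g},\qquad a_\pm=(\nu\pm\mu)/2 .$$

The following is known.

(*i*) ***One kind of disorder.*** For $\rho=\mu=0$, $\langle P_t\rangle\simeq2g/\ln^2(g^2t)$ [2]. For $g=0$, the Lifshits tail gives $\ln\langle P_t\rangle\simeq-3(\pi/2)^{2/3}(\rho^2t)^{1/3}$ [4].

(*ii*) ***Dilute, strong absorbers.*** For $\mu=0$, Ref. [3] proposed

$$N(E)\simeq4\rho\,B(\rho/g)\,(E/g^2)^{\nu}.\tag{3}$$

It derived the case $\rho\to0$, where $B\to1$, by a Lifshits argument, and estimated $B$ numerically. It left three questions open: the function $B$, the crossover to the Lifshits tail, and the fluctuations of $P_t$. Using real-space renormalisation in the same dilute limit, Le Doussal [5] included a weak drift. He found $S(t)\propto t^{-\nu}\ln t$ and a flat distribution of survivors.

(*iii*) ***Arbitrary concentration.*** Grabsch, Texier and Tourigny [6] (see also [7]) solved the model for exponential rates of mean $2g$. For other rates they obtained the exponent $\nu$ from a low-energy series of Hankel functions, with recursively computed coefficients. For related lattice walks, rigorous decay rates of the survival probability are known on a logarithmic scale [8,9].

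Our aim is to obtain exact asymptotics, constants included, at every concentration. The three questions of [3] are answered by eqs. (17), (19) and (25)–(26). The results of [5] on survival are proved, and extended to all parameters, in eqs. (32) and (33).

## From FPE to a non-random equation

Boxed formulas are in the original units. Elsewhere we take $2g=1$, so that $a_+a_-=\rho$. The symbol $\simeq$ means that the ratio tends to 1, $\asymp$ means that it is bounded above and below, and $C$ denotes constants.

### Riccati variable

Let $W(x)=2\int_0^x\phi$, a Brownian motion with drift $\mu$ and variance $2|x|$. Equation (1) describes the diffusion with generator $e^{-W}\partial_xe^W\partial_x$, killed at rate $A$ at a time $\zeta$. Let $T_0$ be its hitting time of the origin. For $p\ge0$, the thermal average

$$u_p(x)=\mathbf E_x[e^{-pT_0};T_0<\zeta]$$

solves $(e^Wu')'=(p+A)e^Wu$ on each half-line. With $z_p^\pm=\mp u_p'(0^\pm)$, the standard formula for the Green function [10] is

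$$G_p\equiv\int_0^\infty e^{-pt}P_t\,dt=\int\frac{\sigma(dE)}{E+p}=\frac1{z_p^++z_p^-}.\tag{4}$$

Here $\sigma$ is the local density of states, and $\langle\sigma\rangle=dN$. The variables $z_p^\pm$ are positive, independent and increasing in $p$. A reflection exchanges them and changes $\mu$ into $-\mu$.

As the origin is moved to the right, $z=z_p^-$ is a stationary process obeying $dz=(p-z^2+A)\,dx-z\circ dW$, in the Stratonovich sense. Define

$$F_p^\pm(s)=\langle e^{-sz_p^\pm}\rangle,\qquad\Lambda(s)=\rho\langle1-e^{-\alpha s}\rangle,\qquad r=1+s .$$

Itô's formula for $e^{-sz}$ has bounded coefficients when $s>0$, even if $z$ jumps to $+\infty$. Stationarity therefore gives, for $F=F_p^-$,

$$sr\,F''+(1-\mu)s\,F'=(ps+\Lambda)F.\tag{5}$$

This is the equation of [6] in Laplace form. The method goes back to Frisch and Lloyd [11], and was made rigorous for $\phi=0$ by Kotani [12].

Both functions $r^{\pm\mu/2}F_p^\pm$ then solve the same equation,

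$$(ry')'=\Big[p+\frac{\nu^2}{4r}+w(s)\Big]y,\qquad w=\frac{\Lambda(s)}s-\frac\rho r .\tag{6}$$

Condition (2) is equivalent to $\int_0^\infty\min(1,s)\,|w|\,ds<\infty$. Since $w=O(1/s)$, every solution has a limit at $s=0$, and $y'=O(\ln s)$ there.

### Jost solution

Let $p$ lie in the plane cut along $(-\infty,0]$, both edges included. For $w=0$, eq. (6) is solved by

$$k_p(s)=\frac{2p^{\nu/2}}{\Gamma(\nu)}K_\nu(2\sqrt{pr}),\qquad k_0(s)=r^{-\nu/2}.\tag{7}$$

The function $K_\nu$ has no zero in the closed right half-plane. Its usual asymptotics thus give, uniformly in $p$,

$$|k_p(s)|\asymp r^{-\nu/2}(1+|p|r)^{\nu/2-1/4}\,e^{-2\,\mathrm{Re}\sqrt{pr}}.\tag{8}$$

In particular $|k_p(s')/k_p(s)|^2\le C(r/r')^\beta$ for $s'\ge s$, with $\beta=\min(\nu,\frac12)$.

The product $f_p=k_ph_p$ solves (6) if

$$h_p(s)=1+\int_s^\infty ds'\,w(s')h_p(s')\int_s^{s'}\frac{ds''}{r''}\,\frac{k_p(s')^2}{k_p(s'')^2}.\tag{9}$$

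The inner integral is at most $C\min(1,s')$, so the iteration of (9) converges uniformly in $p$ and $s\ge0$. Hence $h_p$ is bounded and analytic in $p$. It is continuous up to the cut and at $p=0$, uniformly in $s$. Also $h_p\to1$ and $rh_p'\to0$ as $s\to\infty$, uniformly in $p$.

For $p\ge0$, any solution independent of $f_p$ grows at least like $r^{\nu/2}$. Since $F_p^\pm\le1$ and $\nu>|\mu|$, we conclude that

$$F_p^\pm=r^{\mp\mu/2}\,y_p,\qquad y_p=\frac{f_p}{f_p(0)},\qquad D\equiv h_0(0)>0.\tag{10}$$

In particular $F_0^\pm(s)\simeq s^{-a_\pm}/D$ as $s\to\infty$.

For $p=-E+i0$ the current is independent of $s$. Evaluating it at infinity gives

$$\mathrm{Im}\,(r\bar f_pf_p')=-\pi E^\nu/\Gamma(\nu)^2,\tag{11}$$

so $f_p(0)\neq0$ on the cut. For non-real $p$, $f_p(0)=0$ is excluded by Green's identity, which would give $\mathrm{Im}\,p\int|f_p|^2ds=0$. Thus $y_p$ is defined for all $p$.

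### Density of states

From (4) and (10),

$$\langle G_p^{\,n}\rangle=\frac1{\Gamma(n)}\int_0^\infty s^{n-1}y_p(s)^2\,ds .\tag{12}$$

Set $\Omega(p)=(p-1)\int_0^\infty y_py_1\,ds$. This function is analytic, and continuous up to the cut. Green's identity gives $\Omega(p)=\lim_{s\to0}(y_1'-y_p')$ and $\Omega(p)-\Omega(p')=(p-p')\int y_py_{p'}\,ds$.

Hence $\Omega'(p)=\langle G_p\rangle$ for $p>0$, so that $\Omega(p)=\int\ln\frac{E+p}{E+1}\,dN(E)$ throughout the cut plane. At $p=-E+i0$ this yields $\pi N(E)=\mathrm{Im}\,\Omega=-\mathrm{Im}(r\bar y_py_p')$. With (11), for all $E>0$,

$$N(E)=\frac{E^\nu}{\Gamma(\nu)^2\,|f_{-E}(0)|^2}=\frac{|h_{-E}(0)|^{-2}}{\pi^2\big[J_\nu(2\sqrt E)^2+N_\nu(2\sqrt E)^2\big]},\tag{13}$$

where $J_\nu$ and $N_\nu$ are the Bessel functions of the first and second kind. Since $f_{-E}(0)\to D$ as $E\to0$, we reach our first result:

$$\boxed{N(E)\underset{E\to0}\simeq\frac{2g}{\Gamma(\nu)^2D^2}\Big(\frac E{4g^2}\Big)^\nu,\qquad\langle P_t\rangle\underset{t\to\infty}\simeq\frac{2g\,\nu}{\Gamma(\nu)D^2}\,(4g^2t)^{-\nu}}\tag{14}$$

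Condition (2) cannot be weakened. Indeed, $\omega=-ry_0'/y_0\ge0$ obeys $\omega'=(\omega^2-\nu^2/4)/r-w$, and $\ln D=\int_0^\infty(\omega-\nu/2)\,ds/r$. Use $\omega^2-\nu^2/4\ge\nu(\omega-\nu/2)$ on $s\ge1$, and bound $y_0(1)$ below by its value for perfect absorbers. This gives $\nu\ln D\le C+\int_1^\infty w\,ds$, with $C$ independent of the rates.

If (2) fails, replacing $\alpha$ by $\max(\alpha,\delta)$ lowers $N$, while $D\to0$ as $\delta\to0$. Therefore $N(E)/E^\nu\to\infty$.

### Prefactor

For any law of the rates, eq. (9) at $p=0$ gives the absolutely convergent series

$$D=1+\sum_{n\ge1}\nu^{-n}\int_{0=s_0<s_1<\dots<s_n}\ \prod_{i=1}^nw(s_i)\Big[1-\Big(\frac{r_{i-1}}{r_i}\Big)^\nu\Big]ds_i .\tag{15}$$

For exponential rates of mean $\bar\alpha$, we have $w=\rho c/[r(r-c)]$ with $c=1-1/\bar\alpha$. Perfect absorbers correspond to $c=1$. In the variable $x=c/r$, with $\vartheta=x\partial_x$, the equation $rh_0''+(1-\nu)h_0'=wh_0$ becomes

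$$\vartheta(\vartheta+\nu)h_0=x(\vartheta+a_+)(\vartheta+a_-)h_0 .$$

This is the hypergeometric equation, and $h_0=1$ at $x=0$. Using Gauss's summation for $c=1$,

$$\boxed{D={}_2F_1\Big(a_+,a_-;1+\nu;1-\frac{2g}{\bar\alpha}\Big),\qquad D_{\alpha=\infty}=\frac{\Gamma(1+\nu)}{\Gamma(1+a_+)\Gamma(1+a_-)}}\tag{16}$$

At $\bar\alpha=2g$ we have $w=0$, and (13) reduces to the solution of [6,7].

For perfect absorbers and $\mu=0$, the duplication formula turns (14) into (3) with

$$\boxed{B(\rho/g)=\frac{\pi^2}{64^{\,\nu}\,\Gamma\big(\frac{1+\nu}2\big)^4},\qquad\nu=\sqrt{2\rho/g}}\tag{17}$$

Thus $B(0)=1$, $B(\frac12)=\pi^2/64\approx0.154$ and $B(2)=1/256\approx0.0039$. For comparison, the lines $e^{-4x}$ and $e^{-2x}/4$ drawn through the data of [3] give $0.135$ at $x=\frac12$ and $0.0046$ at $x=2$.

## Crossover

In this section $\mu=0$ and $\alpha=\infty$, so $\rho=\nu^2/4$. Put $\lambda=E/\rho$, $\tau=\lambda s$ and $\epsilon=\sqrt{(1+\lambda)/\rho}$. We let $\epsilon\to0$ with no other condition on $\lambda$. Equation (6) at $p=-E$ reads

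$$\partial_\tau\big[(\lambda+\tau)\partial_\tau f\big]=\rho\,\frac{1-\tau}\tau\,f .\tag{18}$$

By (11) and (13), $\pi N=|f(0)|^{-2}$, where $f$ is the purely outgoing solution of unit current.

### Error bound

Define

$$Y=\sqrt{\rho\,|1-\tau|(\lambda+\tau)/\tau},\qquad\xi=\int_0^\tau\frac{Y\,d\tau}{\lambda+\tau},\qquad b=\tfrac12\,\partial_\xi\ln Y .$$

The function $\psi=Y^{1/2}f$ obeys $\psi_{\xi\xi}=(\pm1+b_\xi+b^2)\psi$, with the plus sign for $\tau<1$. The Liouville-Green theorems ([13], ch. 6) provide solutions $e^{\pm\xi}$, or $e^{\pm i\xi}$, with relative errors $O(\mathcal V)$ on the functions and their derivatives. Here $\mathcal V=\int(|b_\xi|+b^2)\,d\xi$ is assumed small.

From $\partial_\tau\ln Y^2=\frac1{\tau-1}-\frac\lambda{\tau(\lambda+\tau)}$ we get

$$|b|\le C\big[(\rho s)^{-1/2}+\epsilon\,\tau^{1/2}\big]\quad(\tau\le\tfrac12),\qquad|b|\le C\epsilon\,\tau\,|1-\tau|^{-3/2}\quad(\tau\ge\tfrac12).$$

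Fix a large $R$ and remove the regions $\rho s<R$ and $|1-\tau|<R\epsilon^{2/3}$. On the two remaining intervals, $\sup|b|$ and $\int b^2d\xi=\frac14\int|b|\,|d\ln Y^2|$ are both $O(R^{-1/2}+\epsilon)$. On each of them $b^2$ is a rational function of bounded degree, so the variation of $b$ is at most $C\sup|b|$. Hence $\mathcal V=O(R^{-1/2}+\epsilon)$, uniformly in $\lambda$.

### Matching

We follow $f$ inwards, letting $\epsilon\to0$ at fixed $R$. All relative errors are then $O(R^{-1/2})$.

- For $\tau>1+R\epsilon^{2/3}$, $\psi\approx e^{-i\xi}$ up to a constant phase.
- In $x=(\tau-1)\epsilon^{-2/3}$, eq. (18) converges on $|x|\le R$ to $f_{xx}=-xf$. The outgoing Airy solution connects the unit wave to $|\psi|\approx e^{\xi(1)-\xi}$, with $\psi_\xi/\psi\approx-1$.
- This solution is dominant as $\tau$ decreases, so the same form holds down to $\rho s=R$.
- In $x=\rho s$, eq. (18) converges on $[0,R]$ to $f_{xx}=f/x$, while $Y\simeq\rho/\sqrt x$ and $\xi\to2\sqrt x$. The solution that matches is $2\sqrt xK_1(2\sqrt x)$. It equals 1 at the origin and behaves as $\sqrt\pi\,x^{1/4}e^{-2\sqrt x}$ at large $x$. The other solution, $\sqrt xI_1(2\sqrt x)$, vanishes at the origin.

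Letting $R\to\infty$ gives $|f(0)|^2\simeq e^{2\xi(1)}/(\pi\rho)$, that is

$$\boxed{N(E)\simeq\rho\,\exp\Big[-\nu\,\Sigma\Big(\frac E{2g\rho}\Big)\Big],\qquad\Sigma(\lambda)=\int_0^1d\tau\,\sqrt{\frac{1-\tau}{\tau(\lambda+\tau)}}}\tag{19}$$

In the original units, (19) holds uniformly as $(E+2g\rho)/\rho^2\to0$.

In terms of complete elliptic integrals of modulus $(1+\lambda)^{-1/2}$, $\Sigma=2\sqrt{1+\lambda}\,(\mathbf K-\mathbf E)$. For large $\lambda$, $\Sigma\simeq\pi/(2\sqrt\lambda)$, which gives the Lifshits exponent $\pi\rho/\sqrt E$. For small $\lambda$, $\Sigma=\ln(16/\lambda)-2+o(1)$. This gives $\rho\,(e^2E/32g\rho)^\nu$, in agreement with Stirling's formula applied to (17).

Laplace's method now applies to $\langle P_t\rangle=t\int N(E)e^{-Et}dE$. Large $\lambda$ is controlled by the bound $N\le C(1+\sqrt E)$, which holds already without absorbers [2]. For $\nu\to\infty$ at fixed $t/t_\times$,

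$$\boxed{\frac1\nu\ln\frac{\langle P_t\rangle}\rho\to-\min_{\lambda>0}\Big[\lambda\,\frac t{t_\times}+\Sigma(\lambda)\Big],\qquad t_\times=(2\rho g^3)^{-1/2}}\tag{20}$$

The stretched exponential is therefore a transient, which ends at $t_\times$ however large $\rho/g$ is. This explains the persistence of the power law observed in [3].

## Fluctuations

We return to general $\mu$ and general rates. Let $\gamma_a$ denote a random variable of density $x^{a-1}e^{-x}/\Gamma(a)$.

The average $\langle P_t\rangle$ comes from rare media. We make them typical by an exponential tilt of Cramér type:

$$\langle\cdots\rangle_t=\frac{\langle\cdots\,e^{-Z_t}\rangle}{y_0(t)^2},\qquad Z_t=t\,(z_0^++z_0^-),\qquad y_0(t)^2\simeq\frac{t^{-\nu}}{D^2}.\tag{21}$$

The two half-lines remain independent under the tilt. We treat the right one.

### Tilted medium

Let $L$ be fixed, or let $L=c\ln t$ with $c<1/\nu$. Let $\mathbb Q$ be the law under which $[0,L]$ has no absorber and $W$ has drift $-\nu$. Since $a_+^2-\mu a_+=\rho$, the Cameron-Martin formula shows that $\mathbb Q$ has density $e^{-a_+W(L)}\mathbb 1$ with respect to the original law. Here $\mathbb 1$ indicates that $[0,L]$ is empty.

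On that event,

$$tz_0^+=\frac X{1+IX/t}\le X,\qquad X=t\,e^{W(L)}\tilde z,\qquad I=\int_0^Le^{-W}dx,$$

where $\tilde z$ is an independent copy of $z_0^+$. Under $\mathbb Q$, $te^{W(L)}\to\infty$ and $I/t\to0$ in probability.

The tilted law thus dominates the measure of density $\mathbb 1e^{-X}/F_0^+(t)$. Averaging $\mathbb 1e^{-\theta X}/F_0^+(t)$ over $\tilde z$ gives the following density with respect to $\mathbb Q$:

$$e^{a_+W(L)}\,\frac{F_0^+(\theta te^{W(L)})}{F_0^+(t)}\longrightarrow\theta^{-a_+}\qquad(\theta\ge1).$$

At $\theta=1$, Fatou's lemma shows that the dominated measure has mass tending to 1. Consequently the tilted medium on $[0,L]$ approaches $\mathbb Q$ in total variation. The other values of $\theta$ show that $tz_0^+\to\gamma_{a_+}$ in law, independently of that medium.

### Return probability

Take $p=q/t$ and $L$ fixed. Put $\delta_t=t(z_p^+-z_0^+)$ and $M_L=\int_0^Le^Wdx$. On $[0,L]$ we have $u_0\ge u_p\ge1-z_p^+I$, because $e^Wu_p'$ increases. Integrating the derivative of the Wronskian of $u_p$ and $u_0$ gives

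$$z_p^+-z_0^+\ge p\int_0^Lu_pu_0\,e^Wdx\ge p\,M_L\,(1-z_p^+I)_+^2 .$$

Either $z_p^+I\le t^{-1/2}$, or $\delta_t\ge\sqrt t/I-tz_0^+$, which diverges. In both cases $\delta_t\ge qM_L-o(1)$ in probability.

On the other hand, (7) and (10) give

$$\langle e^{-\delta_t}\rangle_t=\frac{y_{q/t}(t)}{y_0(t)}\longrightarrow\frac{2q^{\nu/2}}{\Gamma(\nu)}K_\nu(2\sqrt q)=\langle e^{-q/\gamma_\nu}\rangle .\tag{22}$$

By Dufresne's identity [14], $M_\infty$ has the law of $1/\gamma_\nu$ under $\mathbb Q$. The inequality is therefore saturated: $\delta_t-qM_L\to0$ in probability when $t\to\infty$ and then $L\to\infty$.

Adding the two half-lines, we obtain, jointly in law for finitely many $q$,

$$Z_t\to Z,\qquad\frac{G_{q/t}}t=\int\frac{\sigma(dE)}{Et+q}\to\frac1{Z+qM},\qquad M=\frac1{\gamma_\nu'}+\frac1{\gamma_\nu''},\tag{23}$$

where $Z$, $\gamma_\nu'$ and $\gamma_\nu''$ are independent $\gamma_\nu$ variables.

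Linear combinations of the functions $(x+q)^{-1}$ approximate $e^{-x}$ in the norm $\sup_{x\ge0}(1+x)|\cdot|$. Hence $P_t\to M^{-1}e^{-Z/M}$, jointly with (23). A single level, of energy $Z/(Mt)$ and weight $1/M$, carries the return probability.

To undo the tilt we need uniform integrability. Nonnegative variables that converge in law are uniformly integrable if their means converge to the mean of the limit.

Write $1/M=\gamma_{2\nu}\,x(1-x)$, with $x$ an independent Beta$(\nu,\nu)$ variable. Then

$$\langle M^{\nu-n}\rangle=\frac{\Gamma(n)^2\,\Gamma(n+\nu)}{\Gamma(2n)\,\Gamma(\nu)^2}.\tag{24}$$

For $n=1$, eqs. (14) and (24) show that $e^{Z_t}P_t$ passes this test.

For $n>\nu$, eq. (12) and dominated convergence, based on (8), give

$$\big\langle e^{Z_t}(G_{1/t}/t)^n\big\rangle_t\to\frac1{\Gamma(n)}\int_0^\infty q^{n-\nu-1}\langle e^{-qM}\rangle\,dq=\big\langle e^Z(Z+M)^{-n}\big\rangle .$$

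Since $P_t\le G_{1/t}/t$, the family $e^{Z_t}P_t^n$ is uniformly integrable too.

It follows that, for every piecewise continuous $\mathcal F$ with $|\mathcal F(P)|\le C(P+P^n)$ for some $n\ge1$,

$$\lim_{t\to\infty}t^\nu\langle\mathcal F(P_t)\rangle=\frac1{\Gamma(\nu)D^2}\int_0^\infty dZ\,Z^{\nu-1}\Big\langle\mathcal F\Big(\frac{e^{-Z/M}}M\Big)\Big\rangle .\tag{25}$$

Step functions $\mathcal F$ give the distribution of $P_t$. Powers give, for all real $n\ge1$,

$$\boxed{\langle P_t^{\,n}\rangle\underset{t\to\infty}\simeq\frac{\Gamma(n)^2\,\Gamma(n+\nu)}{n^\nu\,\Gamma(2n)\,\Gamma(1+\nu)}\,(2g)^{n-1}\,\langle P_t\rangle}\tag{26}$$

All these moments decay with the same exponent, and their ratios depend only on $\nu$ and $g$. As $\nu\to0$, the numerical coefficient becomes $\Gamma(n)^3/\Gamma(2n)$, as for the localisation parameters of the Sinai model without absorbers [15].

## Survival

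The particle is absorbed almost surely. Indeed, it cannot stay forever in a bounded interval, and its probability $\exp(-\int_0^xz_0^-)$ of reaching $x$ tends to zero by ergodicity. The same holds to the left. So $S(t)$ is the tail of the averaged law of $\zeta$, and we study $\Psi(p)=\langle\mathbf E_0e^{-p\zeta}\rangle$.

### Laplace transform

Let $\ell^\pm=\int_0^\infty u_p(\pm x)\,dx$. Reflecting walls at the integers bound $u_p(\pm n)$ by a product of $n$ i.i.d. factors smaller than 1. Hence $\ell^\pm$ have finite moments for $p>0$.

Sum over the absorber at which the particle dies, and move the origin to it. Palm's formula gives

$$\Psi(p)=\rho\Big\langle\frac{\alpha\,(\ell^++\ell^-)}{\alpha+z_p^++z_p^-}\Big\rangle=\int_{[0,\infty)}d\Lambda(s)\,\big\langle(\ell^++\ell^-)\,e^{-s(z_p^++z_p^-)}\big\rangle .$$

The measure $d\Lambda$ has total mass $\rho$, and perfect absorbers contribute an atom at $s=0$.

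When the origin moves, $d\ell^-=(1-z_p^-\ell^-)\,dx$. Thus $U=\langle\ell^-e^{-sz_p^-}\rangle$ obeys (5) with $U'+F_p^-$ added to the left-hand side. (See [16] for a related treatment of the averaged propagator without absorbers.) For $v=r^{-\mu/2}U$ this reads

$$(sv')'-\Big[\frac{\mu^2s-2\mu}{4r^2}+\frac{\Lambda+ps}r\Big]v=-\frac{y_p}r .\tag{27}$$

We need two homogeneous solutions of (27). The first, $\varphi_p$, has $\varphi_p(0)=1$; it is entire in $p$ and real for real $p$. For the second, the substitution $v=(r/s)^{1/2}y$ gives (6) with $w$ replaced by $w+O(s^{-2})$, independent of $p$. The construction (9), applied on $s\ge1$, thus yields a solution $\tilde f_p\simeq k_p$, which we continue to $s>0$.

Let $\Delta_p=s(\tilde f_p\varphi_p'-\tilde f_p'\varphi_p)$. The function $\Theta=r^{\mu/2}\varphi_0$ satisfies $(sr^{-\mu}\Theta')'=r^{-1-\mu}\Lambda\Theta$, so it increases, whereas $r^{\mu/2}\tilde f_0\to0$. Therefore $\Delta_0>0$ and $\varphi_0\simeq\Delta_0s^{\nu/2}/\nu$ at infinity. By continuity, $\Delta_p\ne0$ for $|p|\le p_0$.

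Set $\chi_p=\tilde f_p/\Delta_p$. Then $\chi_p\simeq-\ln s$ at the origin, and $\chi_0=\varphi_0\int_s^\infty ds'/(s'\varphi_0^2)>0$.

For small $p>0$, eq. (27) has only one solution that is bounded at 0 and polynomially bounded at infinity. It gives

$$\Psi(p)=\sum_{\pm\mu}\int d\Lambda(s)\int_0^\infty\frac{ds'}{r'}\,(y_p\varphi_p)(s_<)\,(y_p\chi_p)(s_>),\tag{28}$$

where $s_<$ and $s_>$ are the smaller and the larger of $s$ and $s'$.

Let $m(s)=1+\ln_+(1/s)$. On the closed cut disc $|p|\le p_0$ we have

$$|y_p\varphi_p|\le C,\qquad|y_p\chi_p|\le C\,m\,|k_p|^2\le C\,m\,r^{-\beta}.\tag{29}$$

The first bound follows from (8), by writing $\varphi_p=\tilde f_p\,[\text{const}+\Delta_p\int^sds'/(s'\tilde f_p^2)]$ at large $s$. So $\Psi$ is analytic and bounded in the cut disc, and continuous up to the cut.

### Discontinuity across the cut

Take $p=-E+i0$ with $E\to0$. For $r\le1/E$ we have $|y_p|\asymp r^{-\nu/2}$ and $|\chi_p|\asymp m\,r^{-\nu/2}$. In the window $1\ll r\ll1/E$, more precisely, $|y_p|\simeq r^{-\nu/2}/D$ and $|\chi_p|\simeq r^{-\nu/2}/\Delta_0$.

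The phases of $y_p$ and $\chi_p$ vanish at $s=0$, and their derivatives are fixed by the current (11):

$$(\arg y_p)'=-\frac{\pi E^\nu}{\Gamma(\nu)^2\,r\,|f_p|^2},\qquad(\arg\chi_p)'=-\frac{\pi E^\nu}{\Gamma(\nu)^2\,s\,|\tilde f_p|^2}.$$

Both phases are therefore $O((Er)^\nu)$ for $r\le1/E$. In the window, both are asymptotic to $-\pi(Er)^\nu/[\nu\,\Gamma(\nu)^2]$.

The imaginary part of the product in (28) is thus at most $CE^\nu m(s')$ for $r_>\le1/E$. By (8) and (29), it is at most $CE^\nu(Er_>)^{-1/2}$ beyond. Its integral against $ds'/r'$ is $O(E^\nu\ln(1/E))$, uniformly in $s$. At fixed $s$, only the window contributes to the logarithm. Dominated convergence gives

$$-\frac1\pi\,\mathrm{Im}\,\Psi(-E+i0)\simeq\frac{2E^\nu\ln(1/E)}{\nu\,\Gamma(\nu)^2D}\sum_{\pm\mu}\frac1{\Delta_0}\int y_0\varphi_0\,d\Lambda .\tag{30}$$

The remaining integral can be evaluated. With $F=F_0^-$, let

$$Q=r^{-\mu}\big[\Lambda F\Theta-s\Theta'(rF'-\mu F)\big].$$

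Equation (5) and the equation for $\Theta$ give $Q'=y_0\varphi_0\Lambda'$. Also $Q(0^+)=\Lambda(0^+)$, which accounts for the atom. At infinity, $s\Theta'/\Theta\to a_+$ and $(rF'-\mu F)/F\to-a_+$. Hence

$$\int y_0\varphi_0\,d\Lambda=Q(\infty)=\frac{\Delta_0}{\nu D}(\rho+a_+^2)=\frac{a_+\Delta_0}D .$$

The sum in (30) equals $\nu/D$, so that

$$\eta(E)\equiv-\frac1\pi\,\mathrm{Im}\,\Psi(-E+i0)\simeq2N(E)\ln(1/E).\tag{31}$$

By Cauchy's formula, $\Psi(p)-\int_0^{p_0}\eta(E)\,dE/(E+p)$ is analytic near $p=0$. For an integer $n>\nu$ it follows that

$$\langle\mathbf E_0\,\zeta^ne^{-p\zeta}\rangle\simeq\frac{2\,\Gamma(1+\nu)\Gamma(n-\nu)}{\Gamma(\nu)^2D^2}\,p^{\nu-n}\ln(1/p).$$

Karamata's Tauberian theorem ([17], Theorem 1.7.1) then gives

$$\langle\mathbf E_0[\zeta^n;\zeta\le t]\rangle\simeq\frac{2\,\Gamma(1+\nu)}{\Gamma(\nu)^2D^2}\,\frac{t^{n-\nu}\ln t}{n-\nu}.$$

An integration by parts yields

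$$\boxed{S(t)\underset{t\to\infty}\simeq\frac{2\ln(4g^2t)}{\Gamma(\nu)D^2}\,(4g^2t)^{-\nu}\simeq\frac{\ln(4g^2t)}{g\nu}\,\langle P_t\rangle}\tag{32}$$

### Diffusion front

The return probability decreases with time. The Markov property at $T_0$ therefore gives

$$P(0,t|x,0)\ge P_t\,\big[u_{q/t}(x)-e^{-q}\big].$$

Take $L=c\ln t$ with $c<1/\nu$. Under the tilt, $I/t\to0$, and $tz^\pm_{q/t}$ is tight by (23). So $u_{q/t}(x)\ge1-z_{q/t}^+I\to1$ on $[0,L]$, and likewise on $[-L,0]$.

We now use translation invariance and the uniform integrability of $e^{Z_t}P_t$, and let $q\to\infty$. This gives $\langle P(x,t|0,0)\rangle\ge(1-o(1))\langle P_t\rangle$, uniformly for $|x|\le c\ln t$. As $c\to1/\nu$, this lower bound accounts for the whole mass (32). Hence

$$\boxed{\int dx\,\Big|\frac{\langle P(x,t|0,0)\rangle}{S(t)}-\frac{\mathbb 1_{|x|\le x_t}}{2x_t}\Big|\underset{t\to\infty}\longrightarrow0,\qquad x_t=\frac{\ln(4g^2t)}{2g\nu}}\tag{33}$$

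The flat, symmetric front found in [5] for dilute perfect absorbers is thus exact for every concentration and drift, and for all rates satisfying (2).

## Conclusion

We have obtained the exact long-time asymptotics of Sinai diffusion among absorbers, without assuming that they are dilute or strong. At fixed $\nu$ and $g$, the rest of the medium enters through the single number $D$. This number fixes the amplitudes of the IDoS, of the moments of the return probability, and of the survival probability. For perfect absorbers it gives the function $B$ of [3] in closed form. The ratios (26) and (32) and the front (33) do not depend on it.

Two limitations remain. For a fixed finite rate, $D$ is given by the convergent series (15) and not in closed form. The crossover (19) has been established only for perfect absorbers without drift. It would also be interesting to treat non-Gaussian force fields, for which (5) is no longer a differential equation.

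## References

1. Ya. G. Sinai, Theory Probab. Appl. **27**, 256 (1982).
2. J.-P. Bouchaud, A. Comtet, A. Georges and P. Le Doussal, Ann. Phys. (N.Y.) **201**, 285 (1990).
3. C. Texier and C. Hagendorf, EPL **86**, 37011 (2009); arXiv:0902.2698.
4. I. M. Lifshits, S. A. Gredeskul and L. A. Pastur, *Introduction to the Theory of Disordered Systems* (Wiley, 1988).
5. P. Le Doussal, J. Stat. Mech. P07032 (2009); arXiv:0906.0267.
6. A. Grabsch, C. Texier and Y. Tourigny, J. Stat. Phys. **155**, 237 (2014); arXiv:1310.6519.
7. C. Texier, arXiv:1205.0151.
8. N. Gantert, S. Popov and M. Vachkovskaia, Electron. J. Probab. **14**, 569 (2009).
9. S. Junk, arXiv:1501.01521.
10. K. Itô and H. P. McKean, *Diffusion Processes and their Sample Paths* (Springer, 1965).
11. H. L. Frisch and S. P. Lloyd, Phys. Rev. **120**, 1175 (1960).
12. S. Kotani, Publ. RIMS Kyoto Univ. **12**, 447 (1976).
13. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).
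14. D. Dufresne, Scand. Actuar. J. **1990**, 39 (1990).
15. C. Monthus and P. Le Doussal, Phys. Rev. E **65**, 066129 (2002).
16. A. Comtet and D. S. Dean, J. Phys. A **31**, 8595 (1998).
17. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987).
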